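\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mto}{\rightarrowtail}
\newcommand{\mfrom}{\leftarrowtail}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{A Short Proof of the Concurrency Theorem for Non-linear Sesqui-Pushout Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Non-linear SqPO Concurrency Theorem}
\institute{}
\maketitle

\begin{abstract}
The concurrency theorem of Behr, Harmer and Krivine matches two-step sesqui-pushout (SqPO) derivations in a quasi-topos with one-step derivations along composite rules, for rules that may clone and merge. The known proofs rest either on a calculus of decomposition lemmata or on a fibrational theory of double categories. We give a short, self-contained proof that needs neither. Because SqPO rewriting is deterministic, it suffices to know that derivations can be pasted vertically and horizontally. The data that specify a composite rule are then four subobjects of the first derivation step, each of them an image or a preimage. This yields synthesis, analysis and the bijection between them, for the original notion of composite rule and with no finiteness assumption.
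\end{abstract}

\section{Introduction}

Sesqui-pushout (SqPO) rewriting~\cite{CHHK06} applies a span $O\leftarrow K\rightarrow I$ to an object by forming a final pullback complement (FPC) and then a pushout. If the legs of the span are not monic, such a step can clone and merge parts of the object. Behr, Harmer and Krivine~\cite{BHK21} showed how to compose these \emph{non-linear} rules in any quasi-topos. Their composite depends on three choices: an element of a multi-sum, a multi-pushout complement (multi-POC), and an FPC augmentation (FPA). Their main theorem says that applying two rules in succession amounts to applying one of their composites.

In this paper, we reprove that theorem from the definition of a quasi-topos and a single textbook fact, the existence of epi--regular mono factorizations. The argument has two ideas. First, a rule and a match determine their derivation. So we never have to show that the pieces of a derivation are again derivations: we build the pieces afresh, paste them, and recognize the outcome. Second, the three choices are dictated by the two-step derivation that they are meant to describe. Formula~\eqref{eq:four} lists the objects involved as two images and two preimages. Read as a definition, it proves synthesis. Read as a necessary condition, it proves the bijection. The second rule enters this formula only through its match.

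\medskip
\noindent\textbf{Related work }
The proof in~\cite{BHK21} draws on a list of seven double-square lemmata and on the stability of FPCs under pullbacks, and it builds separate cubes for synthesis and analysis. The supporting constructions use partial map classifiers and effective unions. The same authors later derived the theorem from the axioms of a \emph{compositional rewriting double category}~\cite{BHK23}, a framework taken further in~\cite{BMZ23}. That derivation takes only a few lines, but the work moves into checking the axioms for SqPO semantics. This involves multi-opfibrations, residual multi-opfibrations, a factorization system on FPC squares and a horizontal decomposition property. We use none of these tools beyond the ordinary pasting of pullbacks and pushouts. On the other hand, \cite{BHK23} also covers associativity, and both papers treat double-pushout rewriting; we address neither topic.

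The individual ingredients of our proof have precedents. The objects in~\eqref{eq:four} are those constructed in the synthesis argument of~\cite{BHK21}. The description of FPCs by right adjoints goes back to Dyckhoff and Tholen~\cite{DT87} and is used in~\cite{CHHK06}. Vertical and horizontal composition of SqPO derivations appear in L\"owe's work~\cite{Loewe15} and in~\cite{BHK23}; we include direct proofs. Obtaining a decomposition from pasting is familiar from the ``forward modularity'' of linear rules~\cite{DHHS20}. Earlier special cases are the concurrency theorem for linear rules~\cite{Behr19} and synthesis for a reversible first step~\cite{HO20}. Our contribution is the observation that the two pasting lemmata, together with~\eqref{eq:four}, already prove the general theorem.

\section{Quasi-topoi}\label{sec:qt}

\begin{definition}[\cite{JLS07}, Def.~9]
A \emph{quasi-topos} is a category $\bfC$ with finite limits and colimits, in which every pullback functor $f^*\colon\bfC/Y\to\bfC/X$ has a right adjoint $\Pi_f$, and in which some morphism $\mathsf{true}\colon 1\to\Omega$ classifies the regular monomorphisms.
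\end{definition}

We fix a quasi-topos $\bfC$, write $\cM$ for its class of regular monomorphisms, and draw these as $\mto$. ``Subobject'' always means regular subobject. The fact that we quote is that \emph{epimorphisms and $\cM$ form a factorization system}~\cite[28.6 and 28.10]{AHS}. In particular, $\cM$ is closed under composition and pullback, and $g\circ f\in\cM$ implies $f\in\cM$.

For morphisms $Y\to X\leftarrow Z$, the \emph{image} $\im(Y+Z\to X)$ is the unique subobject of $X$ through which they factor as a jointly epic pair. For a subobject $S\mto X$ and an object $Z$ over $X$, we write $Z|_S:=Z\times_X S$ for the \emph{preimage} of $S$ in $Z$.

The following is standard (cf.~\cite[Sec.~A2.6]{Elephant}).

\begin{lemma}\label{lem:po}
Let $Y=O+_KD$ be a pushout.
\begin{enumerate}
\item[(a)] Pulling the pushout square back along any $Z\to Y$ gives a pushout square.
\item[(b)] If $K\to D$ is in $\cM$, then so is $O\to Y$, and the square is a pullback.
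\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because pullback functors are left adjoints. For (b), the characteristic map $D\to\Omega$ of $K$ and the constant map $\mathsf{true}$ on $O$ induce a map $Y\to\Omega$. The subobject $S\mto Y$ that it classifies has preimages $O$, $K$, $K$ in $O$, $K$, $D$, respectively. By (a), $S=O+_KK=O$. Thus $O$ is a subobject of $Y$ with $D|_O=K$.\qed
\end{proof}

\subsection{FPCs, multi-sums, multi-POCs and FPAs}

Given $D\to X$, a \emph{lift} of $Z\to X$ to $D$ is a morphism $Z\to D$ over $X$.

\begin{definition}\label{def:fpc}
A pullback square
\[
\begin{tikzcd}
K\ar[r,"i"]\ar[d,tail] & I\ar[d,tail,"m"]\\
D\ar[r,"d"'] & X
\end{tikzcd}
\]
with $m\in\cM$ is an \emph{FPC} of $(i,m)$ if, for every $Z\to X$, each lift of $Z|_I\to I$ to $K$ extends to exactly one lift of $Z\to X$ to $D$.
\end{definition}

This is the usual universal property, and it determines the FPC up to a unique isomorphism. For existence, take $d=\Pi_m(i)$. Since $m$ is monic, $m^*(m\circ w)\cong w$ for all $w$ in $\bfC/I$, so that
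\[
\hom_{\bfC/I}(w,m^*d)\cong\hom_{\bfC/X}(m\circ w,d)\cong\hom_{\bfC/I}(w,i)\,.
\]
Hence the counit $m^*d\to i$ is invertible, and the adjunction supplies the required extensions.

We recall the three notions from~\cite{BHK21} that enter the definition of a composite rule.

\begin{definition}\label{def:three}
\begin{itemize}
\item The \emph{multi-sum} of $Y$ and $Z$ is a family of cospans $Y\mto J\mfrom Z$ such that every cospan $Y\mto X\mfrom Z$ factors, uniquely up to isomorphism, as a member of the family followed by an $\cM$-morphism.
\item The \emph{multi-POC} of $K\to O\mto J$ consists of all $K\mto L\to J$ that complete it to a pushout square.
\item Given $K\mto L$ and $i\colon K\to I$, let $\iota\colon I\mto P=I+_KL$ be the pushout injection. An \emph{FPA} is an epimorphism $e\colon P\to A$ with $a:=e\circ\iota\in\cM$ and $P|_I=I$, together with an FPC $K\mto E\to A$ of $(i,a)$ whose comparison morphism $L\to E$ is in $\cM$. The comparison morphism is the lift of $L\to P\to A$ that extends the identity of $K$.
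\end{itemize}
\end{definition}

\begin{lemma}\label{lem:unfold}
\begin{enumerate}
\item[(a)] Up to isomorphism, the members of the multi-sum are the jointly epic cospans of $\cM$-morphisms.
\item[(b)] An FPA amounts to a morphism $a\colon I\mto A$, an FPC $K\mto E\to A$ of $(i,a)$, and a morphism $L\mto E$ under $K$, such that $I\to A$ and $L\to E\to A$ are jointly epic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The jointly epic cospans form a multi-sum, by image factorization. Any multi-sum contains them all, since an epic $\cM$-morphism is invertible. It contains no others, since a member factors both through itself and through its image.

(b) An FPA clearly provides these data. Conversely, the data induce an epimorphism $e\colon P\to A$. From $K\subseteq L\subseteq E$ and $E|_I=K$ we get $L|_I=K$. Hence $P|_I=I+_KK=I$ by Lemma~\ref{lem:po}(a), and $L\mto E$ is the comparison morphism by the uniqueness in Definition~\ref{def:fpc}.\qed
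\end{proof}

\section{Non-linear sesqui-pushout rewriting}\label{sec:sqpo}

\begin{definition}
A \emph{rule} is an arbitrary span $r=(O\leftarrow K\rightarrow I)$, and a \emph{match} of $r$ into $X$ is a morphism $m\colon I\mto X$. The \emph{derivation} of $r$ at $m$ is the diagram
\[
\begin{tikzcd}
O\ar[d,tail,"\hat m"'] & K\ar[l]\ar[r]\ar[d,tail] & I\ar[d,tail,"m"]\\
Y & D\ar[l]\ar[r] & X
\end{tikzcd}
\]
with an FPC on the right and a pushout on the left. We call $r_m(X):=Y$ the \emph{result}, $\hat m$ the \emph{comatch}, and the bottom span the \emph{derived rule}.
\end{definition}

By Lemma~\ref{lem:po}(b), the comatch is in $\cM$ and both squares are pullbacks. The derivation of $r$ at $m$ exists and is unique up to a unique isomorphism. We call this property \emph{determinism}, and we identify derivations along these isomorphisms.

\begin{lemma}[Vertical pasting]\label{lem:vert}
Let $s=(B\leftarrow E\rightarrow A)$ be the derived rule of $r$ at $a\colon I\mto A$, and let $n\colon A\mto X$. The derivation of $r$ at $a$, stacked on the derivation of $s$ at $n$, is the derivation of $r$ at $n\circ a$.
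\end{lemma}
\begin{proof}
Let $Y\leftarrow D\rightarrow X$ be the bottom row of the stack. Pushouts paste, and so do pullbacks. Restriction puts the lifts of $Z\to X$ to $D$ in bijection with the lifts of $Z|_A\to A$ to $E$, and these in bijection with the lifts of $Z|_I\to I$ to $K$. So the right half of the stack is an FPC.\qed
\end{proof}

\begin{lemma}[Horizontal pasting]\label{lem:hor}
Consider the derivation of a rule $s_1$ at $n$, followed by the derivation of a rule $s_2$ at the comatch $\hat n$:
\[
\begin{tikzcd}
A_2\ar[d,tail] & E_2\ar[l]\ar[r]\ar[d,tail] & A_1\ar[d,tail,"\hat n"] & E_1\ar[l]\ar[r]\ar[d,tail] & A_0\ar[d,tail,"n"]\\
X_2 & D_2\ar[l]\ar[r] & X_1 & D_1\ar[l]\ar[r] & X_0
\end{tikzcd}
\]
Then $X_2$ is the result at $n$ of the span composite $s_2\circ s_1=(A_2\leftarrow E\rightarrow A_0)$, where $E=E_1\times_{A_1}E_2$.
\end{lemma}
\begin{proof}
Put $D=D_1\times_{X_1}D_2$. All four squares are pullbacks, so $D|_{A_1}=E$, and
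\begin{equation}\label{eq:same}
Z|_{A_0}=Z|_{E_1}=Z|_{A_1}\qquad\text{for every $Z$ over $D_1$.}
\end{equation}
In particular $E=D|_{A_0}=D|_{E_1}$. We show that $X_2\leftarrow D\rightarrow X_0$ is the derived rule.

\emph{Pushout.} Pulling back $X_1=A_1+_{E_1}D_1$ along $D_2\to X_1$ gives $D_2=E_2+_ED$. Pasting this with $X_2=A_2+_{E_2}D_2$ gives $X_2=A_2+_ED$.

\emph{FPC.} We already have the pullback $E=D|_{A_0}$. Let $Z$ be over $X_0$, and let $(u_1,u_2)\colon Z|_{A_0}\to E$ be a lift. Then $u_1$ extends to exactly one lift $v_1\colon Z\to D_1$. Regard $Z$ as lying over $X_1$ via $v_1$. By~\eqref{eq:same}, $u_2$ is a lift of $Z|_{A_1}\to A_1$ to $E_2$, so it extends to exactly one lift $v_2\colon Z\to D_2$. Thus $(v_1,v_2)$ is the unique lift to $D$ that extends $(u_1,u_2)$.\qed
\end{proof}

Now fix two rules $r_j=(O_j\leftarrow K_j\rightarrow I_j)$, for $j=1,2$.

\begin{definition}[\cite{BHK21}]\label{def:comp}
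An \emph{admissible match of rules} $\mu$ consists of a member $O_1\mto J\mfrom I_2$ of the multi-sum, an element $K_1\mto L\to J$ of the multi-POC of $K_1\to O_1\mto J$, and an FPA of $K_1\mto L$ and $K_1\to I_1$. By Lemma~\ref{lem:unfold}, this is the solid part of a diagram
\begin{equation}\label{eq:mu}
\begin{tikzcd}
 & O_1\ar[d,tail] & K_1\ar[l]\ar[r]\ar[d,tail] & I_1\ar[dd,tail,"a_1"]\\
I_2\ar[r,tail] & J\ar[d,tail,dashed] & L\ar[l]\ar[d,tail] & \\
 & A_1 & E_1\ar[l,dashed]\ar[r] & A_0
\end{tikzcd}
\end{equation}
in which
\begin{enumerate}
\item[(M1)] $O_1\to J$ and $I_2\to J$ are jointly epic;
\item[(M2)] the upper left square is a pushout;
\item[(M3)] the right rectangle is an FPC;
\item[(M4)] $I_1\to A_0$ and $L\to A_0$ are jointly epic.
\end{enumerate}
An \emph{isomorphism} of admissible matches consists of isomorphisms of $J$, $L$, $E_1$ and $A_0$ that commute with the solid arrows.

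Complete the diagram by the pushout $A_1=J+_LE_1$. The left rectangle is then a pushout, so $s_1=(A_1\leftarrow E_1\rightarrow A_0)$ is the derived rule of $r_1$ at $a_1$. Let $s_2=(A_2\leftarrow E_2\rightarrow A_1)$ be the derived rule of $r_2$ at $a_2\colon I_2\mto J\mto A_1$. The \emph{composite rule} is $r_\mu:=s_2\circ s_1$.
\end{definition}

In~\cite{BHK21}, the objects $J$, $L$, $E_1$, $A_0$, $A_1$ are called $J_{21}$, $\overline{K}_1$, $\overline{\overline{K}}_1$, $\overline{I}_{21}$, $\overline{J}_{21}$. There $s_2$ is built in two stages, first at $I_2\mto J$ and then at $J\mto A_1$, which gives the same span by Lemma~\ref{lem:vert}.

For an example in directed multigraphs, let $r_1$ clone a vertex $v$ into $v'$ and $v''$, and let $I_2$ be an edge between two distinct vertices. Take $J=L$ to be an edge $v'\to v''$, and $A_0$ to be $v$ with one loop. Cloning turns this loop into four edges, so $A_1=E_1$ is strictly larger than $J$. This enlargement is the ``backpropagation'' described in~\cite{BHK21}.

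\section{Concurrency theorem for non-linear SqPO rewriting}\label{sec:cct}

Fix an object $X_0$. A \emph{two-step pair} $(m_1,m_2)$ consists of a match $m_1$ of $r_1$ into $X_0$ and a match $m_2$ of $r_2$ into $X_1=(r_1)_{m_1}(X_0)$. Its result is $(r_2)_{m_2}(X_1)$. Since we identify derivations, these pairs are already taken up to the universal isomorphisms of the results. A \emph{one-step pair} $(\mu,n)$ consists of an admissible match of rules $\mu$ and a match $n\colon A_0\mto X_0$ of $r_\mu$. Its result is $(r_\mu)_n(X_0)$. Two one-step pairs $(\mu,n)$ and $(\mu',n')$ are \emph{isomorphic} if some isomorphism $\mu\cong\mu'$ carries $n$ to $n'$.

\begin{theorem}[\cite{BHK21}]\label{thm:main}
Let $r_1$ and $r_2$ be arbitrary rules in a quasi-topos $\bfC$, and let $X_0$ be an object of $\bfC$.
\begin{enumerate}
\item \textbf{Synthesis:} Every two-step pair determines a one-step pair with an isomorphic result.
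\item \textbf{Analysis:} Every one-step pair determines a two-step pair with an isomorphic result.
\item \textbf{Compatibility:} These constructions are mutually inverse bijections between the two-step pairs and the isomorphism classes of one-step pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:proof}.\qed
\end{proof}

In~\cite{BHK21}, compatibility is stated for finitary $\bfC$; we do not need this assumption. The bijection is explicit. If $X_1\leftarrow D_1\rightarrow X_0$ is the derived rule of $r_1$ at $m_1$, then the one-step pair belonging to $(m_1,m_2)$ is given by the subobjects
\begin{equation}\label{eq:four}
\begin{aligned}
J&=\im(O_1+I_2\to X_1)\,, &\qquad L&=D_1|_J\,,\\
A_0&=\im(I_1+L\to X_0)\,, &\qquad E_1&=D_1|_{A_0}\,.
\end{aligned}
\end{equation}

\section{Conclusion and outlook}

The concurrency theorem for non-linear SqPO rewriting follows from determinism, two pasting lemmata and formula~\eqref{eq:four}. Multi-sums, multi-POCs and FPAs are needed to enumerate the composites of two rules when no object $X_0$ is given. To prove the theorem, one only has to recognize them inside a given derivation. It would be interesting to see how far the same approach shortens the proof of associativity in~\cite{BHK23}.

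\appendix

\section{Proof of the concurrency theorem}\label{app:proof}

We start with analysis, which defines a result-preserving map $\Phi$ from one-step pairs to two-step pairs. The other two parts show that $\Phi$ is surjective, and that it is injective on isomorphism classes.

\subsection{``Analysis'' part}\label{app:analysis}

Let $(\mu,n)$ be a one-step pair. Applying $s_1$ at $n$ adds a row to~\eqref{eq:mu}:
\begin{equation}\label{eq:stack}
\begin{tikzcd}
 & O_1\ar[d,tail] & K_1\ar[l]\ar[r]\ar[d,tail] & I_1\ar[dd,tail,"a_1"]\\
I_2\ar[r,tail]\ar[dr,tail,"a_2"'] & J\ar[d,tail] & L\ar[l]\ar[d,tail] & \\
 & A_1\ar[d,tail,"\hat n"'] & E_1\ar[l]\ar[r]\ar[d,tail] & A_0\ar[d,tail,"n"]\\
 & X_1 & D_1\ar[l]\ar[r] & X_0
\end{tikzcd}
\end{equation}
Next apply $s_2$ at $\hat n$, with result $X_2$. By Lemma~\ref{lem:vert}, $X_1$ is the result of $r_1$ at $n\circ a_1$, and $X_2$ is the result of $r_2$ at $\hat n\circ a_2$. By Lemma~\ref{lem:hor}, $X_2$ is also the result of $r_\mu$ at $n$. Hence
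\[
\Phi(\mu,n):=(n\circ a_1,\;\hat n\circ a_2)
\]
is a two-step pair with the same result as $(\mu,n)$. By determinism, it depends only on the isomorphism class of $(\mu,n)$.

\subsection{``Synthesis'' part}\label{app:synthesis}

Let $(m_1,m_2)$ be a two-step pair, and let $\delta$ be the derivation of $r_1$ at $m_1$. Define $J$, $L$, $A_0$ and $E_1$ by~\eqref{eq:four}, and let $n\colon A_0\mto X_0$ be the inclusion. We have $K_1\subseteq L$ because $O_1\subseteq J$, and $L\subseteq E_1$ because $L$ maps into $A_0$. So $m_2$ and the arrows of $\delta$ restrict to a diagram $\mu$ shaped like the solid part of~\eqref{eq:mu}, with $n\circ a_1=m_1$. The arrows drawn as $\mto$ are inclusions between subobjects, hence in $\cM$.
\begin{itemize}
\item (M1) and (M4) hold by the definition of images.
\item (M2) holds by Lemma~\ref{lem:po}(a), since the square in question is the pushout of $\delta$ pulled back along $J\mto X_1$.
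\item For (M3), apply $r_1$ at $a_1$, and then apply the derived rule at $n$. By Lemma~\ref{lem:vert} and determinism, the stack of these two derivations is $\delta$. Its lower right square is a pullback, so its central object is the subobject $D_1|_{A_0}=E_1$. Its upper right square, an FPC, is therefore the right rectangle of $\mu$.
\end{itemize}
Thus $\mu$ is admissible, and the lower half of this stack is the derivation of $s_1$ at $n$. In particular, $\hat n$ restricts to $\hat m_1$ on $O_1$ and to $E_1\subseteq D_1\to X_1$ on $E_1$. The morphism $J\mto A_1\xrightarrow{\hat n}X_1$ therefore agrees with the inclusion $J\subseteq X_1$ on $O_1$ and on $L$. By (M2), it is that inclusion, so $\hat n\circ a_2=m_2$. We conclude that $\Phi(\mu,n)=(m_1,m_2)$, and the two pairs have the same result by Section~\ref{app:analysis}.

\subsection{``Compatibility'' part}

It remains to show that any $(\mu,n)$ with $\Phi(\mu,n)=(m_1,m_2)$ is isomorphic to the pair built in Section~\ref{app:synthesis}. Diagram~\eqref{eq:stack} exhibits $J$, $L$, $A_0$ and $E_1$ as subobjects of objects of $\delta$, and it exhibits all arrows of $\mu$ as restrictions of $m_2$ or of arrows of $\delta$. So it suffices to check that these subobjects satisfy~\eqref{eq:four}.

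The equations for $J$ and $A_0$ are (M1) and (M4). The equation for $L$ holds because the two lower squares on the left are pushouts along $\cM$-morphisms, hence pullbacks by Lemma~\ref{lem:po}(b). The equation for $E_1$ holds because the bottom right square is an FPC, hence a pullback. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{A complement on counting matches}

The following is not used in the proof of Theorem~\ref{thm:main}. It shows that the quotient in the compatibility statement hides no symmetry factors. If one $\mu$ is chosen from each isomorphism class, then the two-step pairs are in bijection with the disjoint union of the sets of matches of the rules $r_\mu$ into $X_0$.

\begin{proposition}
An admissible match of rules has no automorphism other than the identity.
\end{proposition}
\begin{proof}
An automorphism is the identity on $J$ by (M1). Its component $\varphi$ on $L$ therefore fixes $K_1$ and satisfies $p\circ\varphi=p$, where $p\colon L\to J$. It suffices to show $\varphi=1$, since (M4) then forces the identity on $A_0$, and (M3) forces it on $E_1$.

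Let $U\subseteq L\times L$ be the image of the diagonal $\Delta$ together with $L\times K_1$, and let $\chi$ be its characteristic map. By (M2) and Lemma~\ref{lem:po}(a), $L\times J$ is the pushout of $L\times L$ and $L\times O_1$ over $L\times K_1$. As $\chi$ is constantly $\mathsf{true}$ on $L\times K_1$, it factors through $1\times p$. Hence $\chi\circ(1,\varphi)=\chi\circ\Delta=\mathsf{true}$, so $(1,\varphi)$ factors through $U$.

Pull back the epimorphism $L+(L\times K_1)\to U$ along $(1,\varphi)$. Pullback functors preserve coproducts and epimorphisms. So the equalizer of $1$ and $\varphi$, together with $\varphi^{-1}(K_1)=K_1$, maps jointly epically to $L$. On both of these, $\varphi$ agrees with the identity. Thus $\varphi=1$.\qed
\end{proof}

\end{document}
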